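\documentclass[a4paper]{amsart}

\usepackage[top=1.5in,right=1in,left=1in,bottom=1in,a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheoremstyle{theoremstyle}{10pt}{5pt}{\itshape}{}{\bfseries}{:}{.5em}{}
\newtheoremstyle{examplestyle}{10pt}{5pt}{}{}{\bfseries}{:}{.5em}{}

\theoremstyle{theoremstyle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{examplestyle}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sh}[1]{\mathcal{#1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\C}{\mathbb{C}}
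\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Increasing exceptional sequences and rationality]{Increasing exceptional sequences of invertible sheaves and rationality in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a smooth projective variety of any dimension over a field of characteristic zero is rational if it carries a full strongly exceptional sequence of invertible sheaves in which each member has a nonzero morphism to the next. No nefness or global generation is assumed. Thus Orlov's rationality conjecture, which is false for strongly exceptional sequences of vector bundles, holds for these sequences. The theorem follows from a rationality criterion which involves only cohomology vanishing and the dimensions of the images of finitely many linear systems. The birational map is given by sections of differences of members of the sequence.
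\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A basic problem about the derived category $D^b(X)$ of a smooth projective variety is to decide how much birational geometry can be read off from a set of generators. The most rigid sets of generators are the exceptional sequences.

\begin{definition*}
A sequence of invertible sheaves $\sh{L}_1, \dots, \sh{L}_m$ on $X$ is {\em exceptional} if $\Ext^q(\sh{L}_i, \sh{L}_i) = 0$ for $q > 0$ and $\Ext^q(\sh{L}_j, \sh{L}_i) = 0$ for $j > i$ and all $q$. It is {\em strongly} exceptional if in addition $\Ext^q(\sh{L}_i, \sh{L}_j) = 0$ for $i < j$ and $q > 0$. It is {\em full} if it generates $D^b(X)$.
\end{definition*}

Hille and Perling \cite{HP} constructed full exceptional sequences of invertible sheaves on all rational surfaces, and strongly exceptional ones on many of them. The converse is the subject of a conjecture attributed to Orlov: a variety with a full exceptional sequence should be rational. For surfaces and invertible sheaves this was proved by Brown and Shipman \cite{BS} in the strongly exceptional case (see also \cite{Zhang}), and by Lin and Zhang \cite{LZ} in general.

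In higher dimensions the conjecture is false. Lin, Zhang and Zhang \cite{LZZ} have found, in every dimension at least four, varieties which have a full strongly exceptional sequence of vector bundles and are not stably rational. They ask whether the conjecture survives for invertible sheaves \cite[Question 1.12(b)]{LZZ}, and they confirm this for threefolds of Picard number at most two and for Fano fourfolds of Picard number one. Sequences of $\dim X + 1$ invertible sheaves were treated by Vial \cite{Vial}. In this paper we give a positive answer with no restriction on the dimension, the Picard number or the canonical class, for the following kind of sequence.

\begin{definition*}
A sequence of invertible sheaves $\sh{L}_1, \dots, \sh{L}_m$ is {\em increasing} if $\Hom(\sh{L}_i, \sh{L}_{i + 1}) \neq 0$ for $1 \leq i < m$.
\end{definition*}

For a strongly exceptional sequence this is the numerical condition $\chi(\sh{L}_i, \sh{L}_{i + 1}) \neq 0$. It says that no two members are mutually orthogonal, or equivalently that the order of the sequence is unique. Our main result is:

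\begin{theorem*}[\ref{maintheorem}]
Let $X$ be a smooth projective variety over a field of characteristic zero. If $X$ has an increasing full strongly exceptional sequence of invertible sheaves, then $X$ is rational.
\end{theorem*}

Very little of fullness is needed. It is enough to resolve one point.

\begin{theorem*}[\ref{pointtheorem}]
Let $X$ be a smooth projective variety over an algebraically closed field of characteristic zero, with an increasing exceptional sequence of invertible sheaves. If the structure sheaf of a general point is quasi-isomorphic to a bounded complex of direct sums of members of the sequence, then $X$ is rational.
\end{theorem*}

So the conclusion also holds for any exceptional sequence, of arbitrary objects, which has such a subsequence. We do not settle the question of \cite{LZZ} for all sequences; see Remark \ref{limits}.

\

We now describe the method. As in \cite{HP}, we pass to differences. Write $\sh{L}_i \otimes \sh{L}_1^{-1} = \sh{O}(E_i)$ and $A_i = E_{i + 1} - E_i$. On a surface, Riemann--Roch turns cohomology vanishing into the relations $A_i . A_{i + 1} = 1$ of a toric system. On a variety of dimension $n$ we prove a birational form of this relation: there are $n$ consecutive sums of the $A_i$ whose moving parts meet in a single point.

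Let $\rho(i, j)$ be the dimension of the image of $X$ under the linear system $\vert E_j - E_i \vert$. We call the sequence {\em exhaustive} if for every permutation $\sigma$ of $\{1, \dots, n\}$ there are indices $i_0 < \dots < i_n$ with $\rho(i_{p - 1}, i_p) \geq \sigma(p)$ for all $p$. By differentiating a resolution of a point one sees that the sequences in the theorems above are exhaustive. That generation forces long chains of morphisms is the idea behind Kuznetsov's height \cite{Kuznetsov}, which is also used in \cite{LZ}. After this step the derived category plays no further role.

\begin{theorem*}[\ref{criterion}]
Let $\sh{O}_X, \sh{O}(E_2), \dots, \sh{O}(E_m)$ be an increasing exhaustive sequence on a smooth projective variety $X$ in characteristic zero. If $H^*\big(X, \sh{O}(-E_i)\big) = 0$ for all $i > 1$, then $X$ is rational.
\end{theorem*}

We construct the coordinates one at a time. If a step fails, we obtain a fibration $X \rightarrow Y$ and an invertible sheaf on $Y$ which is too positive for its inverse to be without cohomology. The pullback of this sheaf is contained in one of the $\sh{O}(E_i)$. This is not yet a contradiction, because $E_i$ may have fixed components which dominate $Y$, and these can kill all cohomology; see Example \ref{oneorder}. Such components are the main difficulty.

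We deal with them by studying the complements of {\em all} members of our linear systems, including the very singular ones. A vanishing theorem shows that on a general fibre of $X \rightarrow Y$ each of these complements has trivial $\Gr_F^0$ in its compactly supported cohomology. On the other hand, exhaustiveness lets us arrange linear systems on the fibre in a cube, whose edges are multiplications by functions with prescribed initial terms at a point. A local argument, in the spirit of the Poincar\'e--Miranda theorem and the lemma of Knaster, Kuratowski and Mazurkiewicz, shows that some member in such a cube has nontrivial $\Gr_F^0$.

\

{\bf Overview.} In section \ref{increasingsection} we show that a sequence which resolves a point is exhaustive. Section \ref{theoremsection} contains the rationality theorems, which are reduced there to Theorem \ref{criterion}, and some examples. Section \ref{negligiblesection} collects what we need from Hodge theory. The two halves of the argument sketched above are carried out in sections \ref{fibresection} and \ref{cubesection}, and they are combined in section \ref{proofsection}.

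\

{\bf Notation and general conventions.} We write $[n] = \{1, \dots, n\}$. The ground field $\K$ has characteristic zero, and smooth projective varieties are geometrically connected. In sections \ref{negligiblesection} to \ref{cubesection} we have $\K = \C$, and constant sheaves are taken in the analytic topology. For a locally closed subset $U$ of a space, $\Q_U$ is the constant sheaf on $U$ extended by zero. A coherent sheaf is {\em acyclic} if all its cohomology groups, including $H^0$, vanish. For a divisor $D$ we write $X \setminus D$ for the complement of its support, and snc stands for simple normal crossings. Pullback along a birational morphism of smooth projective varieties does not change the cohomology of an invertible sheaf.

\section{Increasing sequences and resolutions of points}\label{increasingsection}

Let $X$ be smooth projective of dimension $n \geq 1$, and let $\sh{L}_1, \dots, \sh{L}_m$ be an increasing sequence. We twist so that $\sh{L}_1 = \sh{O}_X$. We choose effective divisors $A_i$ with $\sh{O}(A_i) \cong \sh{L}_{i + 1} \otimes \sh{L}_i^{-1}$ and put $E_i := A_1 + \dots + A_{i - 1}$. For $i \leq j$ we identify $\Hom(\sh{L}_i, \sh{L}_j)$ with the space of rational functions
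\begin{equation*}
V_{i, j} := \{f \in \K(X)^* \mid \dv f + E_j - E_i \geq 0\} \cup \{0\}.
\end{equation*}
Then $1 \in V_{i, j}$ and $V_{i, j} V_{j, l} \subset V_{i, l}$. In particular, $V_{i, j}$ grows with the interval $[i, j]$. Let $\rho(i, j)$ be the transcendence degree of the field generated by $V_{i, j}$. At a point outside $E_m$, the differentials of the elements of $V_{i, j}$ span a space of dimension at most $\rho(i, j)$, with equality at a general point.

\begin{definition}
The sequence is {\em exhaustive} if for every permutation $\sigma$ of $[n]$ there are $1 \leq i_0 < \dots < i_n \leq m$ such that $\rho(i_{p - 1}, i_p) \geq \sigma(p)$ for all $p \in [n]$.
\end{definition}

For $d \in [n]$ we set
\begin{equation*}
\gamma_d(i) := \min \{j > i \mid \rho(i, j) \geq d\},
\end{equation*}
with $\min \emptyset = \infty$ and $\gamma_d(\infty) = \infty$. The maps $\gamma_d$ are nondecreasing. Hence the sequence is exhaustive if and only if
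\begin{equation}\label{greedy}
\gamma_{\sigma(n)} \circ \dots \circ \gamma_{\sigma(1)}(1) < \infty \quad \text{ for every permutation } \sigma.
\end{equation}

For the rest of this section $\K$ is algebraically closed and the sequence is exceptional. We say that it {\em resolves} a closed point $x$ if $\sh{O}_x$ is quasi-isomorphic to a bounded complex whose terms are finite direct sums of the $\sh{L}_i$. The next lemma is the classical computation of the Atiyah class of a point by differentiating a resolution; compare \cite{ALJ}.

\begin{lemma}\label{chainlemma}
Assume that the sequence resolves a point $x \notin E_m$. Then for every ordered basis $\xi_1, \dots, \xi_n$ of $T_x X$ there are $j_0 < \dots < j_n$ and $f_p \in V_{j_{p - 1}, j_p}$ such that $\xi_p(f_p) \neq 0$ for all $p \in [n]$.
\end{lemma}

\begin{proof}
Let $(P, d)$ be the resolving complex. Near $x$ we trivialize each $\sh{O}(E_i)$ by the function $1$. As $\Hom(\sh{L}_j, \sh{L}_i) = 0$ for $j > i$, the differential $d$ becomes a matrix with entries in the spaces $V_{i, j}$, $i \leq j$. Extend the $\xi_p$ to derivations of $\sh{O}_{X, x}$. For such a derivation $\xi$, the matrix $\xi(d)$ anticommutes with $d$. So it induces an endomorphism of degree one of $H^*\big(P \otimes \K(x)\big)$.

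This endomorphism does not depend on the basis of $P_x$. Indeed, if $d' = g d g^{-1}$, then
\begin{equation*}
\xi(d') = g\, \xi(d)\, g^{-1} + h d' - d' h, \qquad h = \xi(g) g^{-1}.
\end{equation*}
In a suitable basis, $P_x$ is the direct sum of the Koszul complex of local parameters $z_1, \dots, z_n$ and of two-term complexes whose differential is the identity. On the Koszul complex, $\xi_n(d) \cdots \xi_1(d)$ maps the term of degree $-n$ to the term of degree $0$ by $\pm \det\big(\xi_p(z_q)\big)$, which is a unit.

Therefore the matrix $\xi_n(d) \cdots \xi_1(d)$ is nonzero at $x$ in the original basis too. A nonzero summand of one of its entries gives the $f_p$. They are not constant, so the indices increase strictly.
\end{proof}

\begin{proposition}\label{exhaustiveproposition}
Assume that an increasing exceptional sequence resolves a point $x$ which is not a base point of any $\vert A_i \vert$. Then it is exhaustive.
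\end{proposition}

\begin{proof}
We can choose the $A_i$ so that $x \notin E_m$. Fix $\sigma$, and put $i_0 := 1$ and $i_p := \gamma_{\sigma(p)}(i_{p - 1})$. Suppose that $i_q = \infty$ for some $q$, take $q$ minimal, and redefine $i_q := m + 1$.

For $p \leq q$ we have $\rho(i_{p - 1}, i_p - 1) < \sigma(p)$. So the tangent vectors at $x$ which annihilate $V_{i_{p - 1}, i_p - 1}$ form a subspace $T_p$ of dimension at least $n + 1 - \sigma(p)$. These bounds are distinct positive integers. Taking them in increasing order, we can pick linearly independent vectors $\xi_p \in T_p$ for $p \leq q$. We complete them to a basis and apply Lemma \ref{chainlemma}.

We claim that $j_p \geq i_p$ for $0 \leq p \leq q$. This is clear for $p = 0$. If $j_{p - 1} \geq i_{p - 1}$ and $j_p < i_p$, then $f_p \in V_{i_{p - 1}, i_p - 1}$, which contradicts $\xi_p(f_p) \neq 0$. This proves the claim. It gives $j_q > m$, which is absurd. Hence (\ref{greedy}) holds.
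\end{proof}

\section{Rationality theorems}\label{theoremsection}

We keep the notation of the previous section. For an exhaustive sequence we define
\begin{equation*}
c_0 := 1, \qquad c_r := \gamma_r(c_{r - 1}) \quad \text{ for } r \in [n].
\end{equation*}
These indices are finite by (\ref{greedy}). In the following theorem the sequence need not be exceptional.

\begin{theorem}\label{criterion}
Let $X$ be a smooth projective variety of dimension $n$ over $\K$, and let $\sh{O}_X, \sh{O}(E_2), \dots, \sh{O}(E_m)$ be an increasing exhaustive sequence. Assume that $\sh{O}(-E_i)$ is acyclic for every $i > 1$. Then there are $f_r \in V_{c_{r - 1}, c_r}$, $r \in [n]$, such that $\K(X) = \K(f_1, \dots, f_n)$. In particular, $X$ is rational over $\K$.
\end{theorem}

The proof is given in section \ref{proofsection}. Here we draw the consequences.

\begin{theorem}\label{pointtheorem}
Let $\K$ be algebraically closed, and let $X$ be a smooth projective variety with an increasing exceptional sequence of invertible sheaves. If the sequence resolves a point which is not a base point of any $\vert A_i \vert$, then $X$ is rational.
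\end{theorem}

\begin{proof}
The sequence is exhaustive by Proposition \ref{exhaustiveproposition}, and $H^*\big(X, \sh{O}(-E_i)\big) = \Ext^*(\sh{L}_i, \sh{L}_1) = 0$ for $i > 1$. So Theorem \ref{criterion} applies.
\end{proof}

\begin{theorem}\label{maintheorem}
Let $X$ be a smooth projective variety over a field $\K$ of characteristic zero. If $X$ has an increasing full strongly exceptional sequence of invertible sheaves, then $X$ is rational over $\K$.
\end{theorem}

\begin{proof}
The sequence remains full and strongly exceptional over the algebraic closure, and the numbers $\rho(i, j)$ do not change. Since there are no higher $\Ext$-groups among the $\sh{L}_i$, every object of the category they generate is represented by a bounded complex of direct sums of them \cite{Bondal}. So the sequence resolves every geometric point, and it is exhaustive by Proposition \ref{exhaustiveproposition}. Now apply Theorem \ref{criterion} over $\K$.
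\end{proof}

\begin{corollary}
Every full strongly exceptional sequence of invertible sheaves on an irrational smooth projective variety in characteristic zero contains two consecutive members which are mutually orthogonal.
\end{corollary}

\begin{example}
Towers of projective bundles carry increasing full strongly exceptional sequences of invertible sheaves: at each stage one uses the decomposition of \cite{Orlov} with a sufficiently positive tautological sheaf. The pullback of such a sequence to any smooth projective birational model over the tower satisfies the hypothesis of Theorem \ref{pointtheorem}. The members of an increasing full sequence need not be nef relative to the first one. On the blow-up of $\PP^2$ in a point, with exceptional curve $R$ and $H$ the class of a line, $\sh{O}, \sh{O}(R), \sh{O}(H), \sh{O}(2H)$ is an instance.
\end{example}

Only the identity permutation appears in the conclusion of Theorem \ref{criterion}. The next example shows that it would not suffice in the hypothesis.

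\begin{example}\label{oneorder}
Let $S$ be the blow-up of $\PP^2$ in a point. Let $Y$ be any smooth projective variety, of dimension $e \geq 1$, with a very ample divisor $M$. On $Y \times S$ take the $e + 2$ differences
\begin{equation*}
A_1 = M + R, \quad A_2 = \dots = A_e = M, \quad A_{e + 1} = M + H - R, \quad A_{e + 2} = M + H.
\end{equation*}
Then $\rho(r, r + 1) \geq r$ for all $r \in [e + 2]$. For $i > 1$ the component of $E_i$ on $S$ is $R$, $H$ or $2H$. So $\sh{O}(-E_i)$ is acyclic by the K\"unneth formula, whatever $Y$ is. The fixed component $R$ hides the cohomology of $Y$.
\end{example}

\begin{remark}\label{limits}
Not every full strongly exceptional sequence has an increasing exhaustive subsequence. The sequence on the cubic surface constructed in \cite[Section 5]{HP} can be arranged in three blocks of three mutually orthogonal sheaves, and the differences between consecutive blocks are classes of lines. These do not move. Our theorems say nothing about sequences of this kind.
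\end{remark}

\section{Negligible cohomology}\label{negligiblesection}

\begin{definition}
A graded mixed Hodge structure is {\em negligible} if $\Gr_F^p = 0$ for all $p \leq 0$. A complex variety $U$, possibly reducible or empty, is {\em negligible} if $H_c^*(U, \Q)$ is.
\end{definition}

For a variety only $p = 0$ matters. The affine line is negligible, whereas a point and $\C^*$ are not. If two of the three terms of a long exact sequence of mixed Hodge structures are negligible, then so is the third. We use the following known results.

\begin{enumerate}[(A)]
\item\label{dubois} Let $W$ be a reduced projective scheme and $Z$ a closed subset with ideal sheaf $\sh{I}$. The natural surjection $H^q_c(W \setminus Z, \C) \rightarrow \Gr_F^0 H_c^q(W \setminus Z, \C)$ factors through the map to $H^q(W, \sh{I})$ induced by $\C_{W \setminus Z} \subset \sh{I}$. If $W$ is smooth and $Z$ is an snc divisor, then $\Gr_F^0 H^q_c(W \setminus Z, \C) \cong H^q\big(W, \sh{O}(-Z)\big)$. See \cite{DuBois} and \cite[Section 4]{Kovacs}.

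\item\label{cubical} For a commutative cube of varieties, the cohomology of the total complex of the associated cube of cochain complexes has a functorial mixed Hodge structure. The long exact sequence which relates a cube to two opposite faces is a sequence of mixed Hodge structures. See \cite{Deligne} and \cite[Chapter 5]{PS}. We refer to this cohomology as the {\em total cohomology} of the cube.

\item\label{fujino} Let $W$ be smooth, let $\Delta$ be a $\Q$-divisor with snc support and coefficients in $[0, 1]$, and let $\pi : W \rightarrow Y$ and $g : Y \rightarrow B$ be projective morphisms. If $L$ is a Cartier divisor with $L - K_W - \Delta \sim_\Q \pi^* A$ for a $g$-ample $\Q$-Cartier divisor $A$, then $R^p g_* R^q \pi_* \sh{O}(L) = 0$ for $p > 0$ and all $q$. This is the extension of Koll\'ar's vanishing theorem due to Ambro and Fujino \cite[Theorem 6.3]{Fujino}.
\end{enumerate}

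\begin{lemma}\label{negligiblelemma}
Let $W$ be a smooth projective variety and $D$ an effective divisor on $W$.
\begin{enumerate}[(i)]
\item\label{reduction} If $\sh{O}(-D)$ is acyclic and $D_{\rm red}$ is snc, then $\sh{O}(-D_{\rm red})$ is acyclic.
\item\label{stalk} Let $\pi : W \rightarrow Y$ be a morphism such that $R\pi_* \sh{O}(-D)$ vanishes near a point $y$. Then $\pi^{-1}(y) \setminus D$ is negligible.
\item\label{modification} Let $\mu : W' \rightarrow W$ be a birational morphism with $W'$ smooth projective. If $W \setminus D$ is negligible, then so is $W' \setminus \mu^* D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{reduction}) The inclusion $\C_{W \setminus D} \subset \sh{O}(-D_{\rm red})$ factors through $\sh{O}(-D)$. So the surjection in (\ref{dubois}) is zero.

(\ref{stalk}) Let $\sh{I}$ be the ideal of $D \cap \pi^{-1}(y)$ in the reduced fibre. By proper base change, $H^q_c\big(\pi^{-1}(y) \setminus D, \C\big)$ is the stalk of $R^q \pi_* \C_{W \setminus D}$ at $y$. Its map to $H^q(\sh{I})$ factors through the analytic stalk of $R^q \pi_* \sh{O}(-D)$, which is zero. Now use (\ref{dubois}).

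(\ref{modification}) After blowing up inside the boundaries, we may assume that $D$ is reduced and snc and that $D' := (\mu^* D)_{\rm red}$ is snc. For small $\epsilon > 0$ we have $D' = \mu^* D - \lfloor (1 - \epsilon) \mu^* D \rfloor$. The multiplier ideal of $(1 - \epsilon) D$ is trivial, so local vanishing \cite[Theorem 9.4.1]{Lazarsfeld} gives $R\mu_* \omega_{W'}(D') = \omega_W(D)$. The assertion follows from Serre duality and (\ref{dubois}).
\end{proof}

\begin{lemma}\label{familylemma}
Let $W$ be a projective variety, $S$ a variety, and $U \subset W \times S$ a Zariski open subset. If every fibre of $U \rightarrow S$ is negligible, then so is $H^*(W \times S, \Q_U)$.
\end{lemma}

\begin{proof}
We use mixed Hodge modules \cite{Saito90}. The resulting mixed Hodge structures agree with those of Deligne \cite{Saito00}. Let $p : U \rightarrow S$ be the projection. The group in question is $H^*(S, Rp_! \Q)$, and the stalks of $Rp_! \Q$ are negligible by assumption.

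Stratify $S$ and use the weight filtration. Then $Rp_! \Q$ is an iterated extension of shifts of objects $j_! \mathbb{V}$. Here $j : T \rightarrow S$ is the inclusion of a smooth stratum, and $\mathbb{V}$ is a polarizable variation of Hodge structure on $T$ with $\Gr_F^a \mathbb{V} = 0$ for $a \leq 0$.

Choose an snc compactification of $T$ which maps to a compactification of $S$, such that the part of the boundary which does not lie over $S$ is a divisor. Then $H^*(S, j_! \mathbb{V})$, with its Hodge filtration, is computed by the logarithmic de Rham complex of a suitable Deligne extension $\overline{\sh{V}}$ of $\mathbb{V}$; see \cite[3.11]{Saito90}. The complex $\Gr_F^a$ has the terms $\Gr_F^{a - i} \overline{\sh{V}} \otimes \Omega^i(\log)$ with $i \geq 0$. They vanish for $a \leq 0$.
\end{proof}

\section{Cohomology vanishing along the fibres}\label{fibresection}

In this section we consider surjective morphisms
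\begin{equation*}
X \overset{\pi}{\longrightarrow} Y \overset{g}{\longrightarrow} B := (\PP^1)^{r - 1}, \qquad r \geq 1,
\end{equation*}
where $X$ is smooth projective, $Y$ is normal projective, and the general fibre of $g$ is a smooth connected curve. Let $\sh{N}$ be a big and globally generated invertible sheaf on $Y$, and put $\sh{M} := \sh{N} \otimes g^* \sh{O}(1, \dots, 1)$.

\begin{proposition}\label{fibreproposition}
Assume that $\sh{N}$ has degree at least two on the general fibre of $g$. Then there is a dense open subset $Y^\circ \subset Y$ with the following property. If $D$ is any effective divisor on $X$ such that $\sh{O}(-D) \otimes \pi^* \sh{M}^{-1}$ is acyclic, then $\pi^{-1}(y) \setminus D$ is negligible for every $y \in Y^\circ$.
\end{proposition}

It will be essential that $Y^\circ$ does not depend on $D$.

\begin{proof}
As $\sh{N}$ is nef and big, there is an effective Cartier divisor $\Gamma$ on $Y$ such that $\sh{N}(-\epsilon \Gamma)$ is ample for all small rational $\epsilon > 0$. Let $B^\circ \subset B$ be a dense open subset over which $g$ is smooth with connected fibres. We put $Y^\circ := g^{-1}(B^\circ) \setminus \Gamma$.

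Let $D$ be given. Blowing up $X$ inside the support of $D + \pi^* \Gamma$ changes neither the hypothesis nor the varieties $\pi^{-1}(y) \setminus D$ for $y \in Y^\circ$. So we assume that this support is snc. Let $D_1 := D_{\rm red}$, and let $D_2$ be the sum of the components of $D_1$ which are not components of $\pi^* \Gamma$. Fix $q \geq 0$ and put
\begin{equation*}
\sh{F} := R^q \pi_* \omega_X(D_2).
\end{equation*}
We apply (\ref{fujino}) with $\Delta = D_2 + \epsilon \pi^* \Gamma$, once over a point and once over $B$. For $p > 0$ and $a \in \mathbb{Z}_{\geq 0}^{r - 1}$ we get
\begin{equation}\label{vanishing}
H^p\big(Y, \sh{F} \otimes \sh{N} \otimes g^* \sh{O}(a)\big) = 0, \qquad R^p g_* (\sh{F} \otimes \sh{N}) = 0.
\end{equation}

{\em Step 1: every global section of $\sh{F} \otimes \sh{M}$ vanishes on $Y \setminus \Gamma$.} Let $H$ be a general member of $\vert \pi^* \sh{M} \vert$. Then $D_1 + H$ is reduced and snc, so $\sh{O}(-D_1 - H)$ is acyclic by Lemma \ref{negligiblelemma} (\ref{reduction}). By Serre duality, $\omega_X(D_1) \otimes \pi^* \sh{M}$ is acyclic. As (\ref{vanishing}) holds for every $q$, the Leray spectral sequence gives
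\begin{equation*}
H^0(Y, \sh{F} \otimes \sh{M}) = H^q\big(X, \omega_X(D_2) \otimes \pi^* \sh{M}\big).
\end{equation*}
The map from this group to $H^0\big(Y, R^q \pi_* \omega_X(D_1) \otimes \sh{M}\big)$ factors through $H^q\big(X, \omega_X(D_1) \otimes \pi^* \sh{M}\big) = 0$. Since $D_1 = D_2$ over $Y \setminus \Gamma$, the assertion follows.

{\em Step 2: $g_* (\sh{F} \otimes \sh{M})$ is globally generated.} Let $\sh{G} := g_* (\sh{F} \otimes \sh{N})$. By (\ref{vanishing}), $\sh{G}(a)$ has no higher cohomology for $a \geq 0$. A point $b \in B$ has a Koszul resolution $K$ whose terms are sums of the sheaves $\sh{O}(-a)$ with $a \in \{0, 1\}^{r - 1}$. The cohomology sheaves of $K \otimes \sh{G}(1, \dots, 1)$ are supported at $b$, so its hypercohomology in degree zero is the fibre of $\sh{G}(1, \dots, 1)$ at $b$. The terms of this complex have no higher cohomology. Hence this fibre is a quotient of $H^0\big(B, \sh{G}(1, \dots, 1)\big)$.

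{\em Step 3: $g^* g_* (\sh{F} \otimes \sh{N}) \rightarrow \sh{F} \otimes \sh{N}$ is surjective over $B^\circ$.} Let $y \in g^{-1}(B^\circ)$. After an \'etale base change of $B^\circ$ there is a section $\Sigma$ of $g$ through $y$. By the assumption on the degree, $\sh{N}(-\Sigma)$ is $g$-ample. So $R^1 g_* \big(\sh{F} \otimes \sh{N}(-\Sigma)\big) = 0$ by (\ref{fujino}) with $\Delta = D_2$. As the fibres are curves, $R^1 g_*$ also vanishes on the image of $\sh{F} \otimes \sh{N}(-\Sigma)$ in $\sh{F} \otimes \sh{N}$. Thus $g_* (\sh{F} \otimes \sh{N})$ surjects onto $g_* (\sh{F} \otimes \sh{N} \vert_\Sigma)$. Nakayama's lemma gives surjectivity at $y$.

By Steps 2 and 3, $\sh{F} \otimes \sh{M}$ is generated by its global sections at all points of $Y^\circ$. By Step 1 it is therefore zero on $Y^\circ$. This holds for all $q$, so $R\pi_* \omega_X(D_1)$ vanishes on $Y^\circ$. By Grothendieck duality, so does $R\pi_* \sh{O}(-D_1)$. We conclude by Lemma \ref{negligiblelemma} (\ref{stalk}).
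\end{proof}

\section{Cubes of linear systems}\label{cubesection}

Let $\Phi$ be a smooth projective variety of dimension $k \geq 0$, and let $z_1, \dots, z_k$ be local coordinates centred at a point $x \in \Phi$. We fix positive real weights $w_1, \dots, w_k$ which are linearly independent over $\Q$. For a function $f$ which is regular at $x$, let $\nu(f)$ be the least weight of a monomial in its Taylor series, with $\nu(0) = \infty$. We call the term of this weight the {\em initial term} of $f$. For $J \subset [k]$ we write $z_J := \prod_{j \in J} z_j$ and $w_J := \sum_{j \in J} w_j$.

\begin{definition}
A {\em cube of linear systems} at $x$ consists of divisors $D_J$ on $\Phi$ whose supports avoid $x$, and of subspaces $V_J \subset H^0\big(\Phi, \sh{O}(D_J)\big) \subset \C(\Phi)$, for all $J \subset [k]$, such that:
\begin{enumerate}[(i)]
\item $V_\emptyset$ is the space of constant functions;
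\item for $j \notin J$ there is $t_{J, j} \in H^0\big(\Phi, \sh{O}(D_{J \cup \{j\}} - D_J)\big)$ with initial term $z_j$ such that $t_{J, j} V_J \subset V_{J \cup \{j\}}$.
\end{enumerate}
A {\em member} of the cube is a divisor $D_J + \dv s$ with $0 \neq s \in V_J$.
\end{definition}

We do not require the multiplications by the $t_{J, j}$ to form a commutative diagram.

\begin{proposition}\label{cubeproposition}
Every cube of linear systems has a member whose complement is not negligible.
\end{proposition}

\begin{proof}
Assume that the complements of all members are negligible.

{\em Step 1: a cube of varieties.} For each $J$ choose $s_J \in V_J$ with initial term $z_J$, for instance a product of the $t$'s, and put
\begin{equation*}
V_J^+ := \{s \in V_J \mid \nu(s) > w_J\}, \qquad S_J := s_J + V_J^+.
\end{equation*}
Thus $S_J$ is the affine space of all elements of $V_J$ with initial term $z_J$. Take a birational morphism $\mu : \Psi \rightarrow \Phi$, with $\Psi$ smooth projective, such that each space $\C s_J \oplus V_J^+$ defines a morphism $\varphi_J$ from $\Psi$ to a projective space. Let $o_J$ be the point of that space at which all elements of $V_J^+$ vanish, and let
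\begin{equation*}
C_J := \varphi_J^{-1}(o_J), \qquad Z_J := \operatorname{Supp} \mu^* (D_J + \dv s_J).
\end{equation*}
So $C_J$ is the closed set of points at which all functions $s / s_J$, $s \in V_J^+$, are regular and vanish. In particular $C_\emptyset = \Psi$.

Let $J' = J \cup \{j\}$ with $j \notin J$, and let $t = t_{J, j}$. Then $t s_J \in S_{J'}$ and $t V_J^+ \subset V_{J'}^+$. So $u := t s_J / s_{J'}$ is regular with value $1$ along $C_{J'}$. From $s / s_J = u^{-1} (t s / s_{J'})$ we get $C_{J'} \subset C_J$. Moreover,
\begin{equation*}
D_{J'} + \dv s_{J'} + \dv u = (D_J + \dv s_J) + (D_{J'} - D_J + \dv t),
\end{equation*}
and both summands on the right are effective. Hence $Z_J \subset Z_{J'}$ in a Zariski neighbourhood of $C_{J'}$. It follows that
\begin{equation*}
Z'_J := \bigcup_{I \subset J} Z_I
\end{equation*}
coincides with $Z_J$ near $C_J$.

Both $Z'_J$ and $\Psi \setminus C_J$ grow with $J$. So the varieties
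\begin{equation*}
\Psi, \qquad Z'_J, \qquad \Psi \setminus C_J, \qquad Z'_J \setminus C_J \qquad (J \subset [k])
\end{equation*}
form a commutative cube of dimension $k + 2$ under inclusion. Let $\mathbb{H}$ be its total cohomology. For fixed $J$, the total cohomology of the displayed square is the cohomology with supports
\begin{equation*}
\mathbb{H}_J := H^*_{C_J}\big(\Psi, \Q_{\Psi \setminus Z'_J}\big).
\end{equation*}

{\em Step 2: $\mathbb{H}$ is negligible.} By (\ref{cubical}) it suffices to show this for each $\mathbb{H}_J$. Let $F_J$ be the support of the fixed part of the linear system of the divisors $\mu^* (D_J + \dv s)$, $0 \neq s \in \C s_J \oplus V_J^+$. For $s \in S_J$, the support of this divisor is $F_J \cup \varphi_J^{-1}(H_s)$, where $H_s$ is the hyperplane defined by $s$. This hyperplane avoids $o_J$. In particular $Z'_J = F_J$ near $C_J$, and excision gives $\mathbb{H}_J = H^*_{C_J}(\Psi, \Q_{\Psi \setminus F_J})$.

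Consider the incidence variety
\begin{equation*}
\Theta := \{(v, s) \in \Psi \times S_J \mid \varphi_J(v) \in H_s\}.
\end{equation*}
Its fibre over $v$ is empty if $v \in C_J$, and is an affine hyperplane in $S_J$ otherwise. So $\Psi \times S_J \rightarrow \Psi$ and $\Theta \rightarrow \Psi \setminus C_J$ are bundles of affine spaces. Pullback therefore gives an isomorphism of mixed Hodge structures
\begin{equation*}
\mathbb{H}_J \cong H^*(\Psi \times S_J, \Q_U), \qquad U := \big((\Psi \setminus F_J) \times S_J\big) \setminus \Theta.
\end{equation*}
The fibre of $U$ over $s \in S_J$ is $\Psi \setminus \mu^* (D_J + \dv s)$. It is negligible by our assumption and Lemma \ref{negligiblelemma} (\ref{modification}). By Lemma \ref{familylemma}, $\mathbb{H}_J$ is negligible.

{\em Step 3: restriction to a point.} Choose $v \in \mu^{-1}(x)$. Then $v \in Z'_J$ if and only if $J \neq \emptyset$. The varieties $\{v\}$, $\{v\} \cap Z'_J$, $\emptyset$, $\emptyset$ form a cube which maps to ours. Its total cohomology is $\Q(0)$, placed in a single degree, which we take to be zero. So we obtain a morphism of mixed Hodge structures
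\begin{equation*}
\varepsilon : \mathbb{H}^0 \longrightarrow \Q(0).
\end{equation*}
By Step 2 it is zero. We reach a contradiction by showing, topologically, that it is not.

{\em Step 4: $\varepsilon \neq 0$.} Triangulate $\Psi$ so that all $C_J$ and $Z'_J$ are full subcomplexes, and let $N_J$ be the open star of $C_J$. The $N_J$ decrease with $J$. The set $\Psi \setminus N_J$ is a deformation retract of $\Psi \setminus C_J$, by a retraction which respects all subcomplexes. So we can replace $C_J$ by $N_J$ in our cube without changing the vector space $\mathbb{H}$.

Put $O_J := N_J \setminus Z'_J$. These open sets decrease with $J$, and $\mathbb{H}$ becomes the hypercohomology of the complex of sheaves
\begin{equation*}
\sh{C} : \quad \Q_{O_{[k]}} \longrightarrow \dots \longrightarrow \bigoplus_{j \in [k]} \Q_{O_{\{j\}}} \longrightarrow \Q_{O_\emptyset},
\end{equation*}
with $\Q_{O_J}$ in degree $-\vert J \vert$. The stalk of $\sh{C}$ at $v$ is $\Q$ in degree zero, and $\varepsilon$ is the restriction to this stalk.

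For small $\tau > 0$ consider the following open subsets of a coordinate neighbourhood of $x$:
\begin{equation*}
P_J := \{ \vert z_i \vert < 2 \tau^{w_i} \text{ for all } i \in [k], \quad \vert z_j \vert > \tau^{w_j} \text{ for all } j \in J \}.
\end{equation*}
On $P_J$ we have $\vert z_J \vert \geq \tau^{w_J}$. A fixed function $f$ with $\nu(f) > w_J$ is $o(\tau^{w_J})$ as $\tau \rightarrow 0$, uniformly on $P_\emptyset$. We apply this to $s_J - z_J$ and to a basis of $V_J^+$. For small $\tau$ it follows that $s_J$ has no zero on $P_J$, and that $\varphi_J$ maps $\mu^{-1} P_J$ into any prescribed neighbourhood of $o_J$. As $\varphi_J$ is proper, we get $\mu^{-1} P_J \subset N_J$. For $I \subset J$ we have $P_J \subset P_I$, and $D_I$ avoids $P_\emptyset$; so $\mu^{-1} P_J$ does not meet $Z'_J$. Altogether, for small $\tau$,
\begin{equation*}
\mu^{-1} P_J \subset O_J \quad \text{ for all } J.
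\end{equation*}

Thus the sheaves $\Q_{\mu^{-1} P_J}$ form a subcomplex $\sh{C}' \subset \sh{C}$, which has the same stalk at $v$. Since $P_J = P_\emptyset \cap \bigcap_{j \in J} P_{\{j\}}$, the complex $\sh{C}'$ is the Mayer--Vietoris resolution of $\Q_Q$, where
\begin{equation*}
Q := \mu^{-1} \Big(P_\emptyset \setminus \bigcup_{j \in [k]} P_{\{j\}}\Big) = \mu^{-1} \{ \vert z_j \vert \leq \tau^{w_j} \text{ for all } j\}.
\end{equation*}
The set $Q$ is compact and contains $v$. So the constant function $1$ on $Q$ is a global section of $\Q_Q$. Its image in $\mathbb{H}^0$ restricts to $1$ at $v$. Hence $\varepsilon \neq 0$.
\end{proof}

\section{Proof of Theorem \ref{criterion}}\label{proofsection}

The variety $X$ and the divisors $A_i$ are defined over a finitely generated subfield $\K_0 \subset \K$, which we embed in $\C$. The hypotheses of the theorem are insensitive to field extension, and so is the birationality of a given rational map. So we work over $\C$ and take care to choose the functions $f_r$ defined over $\K_0$. We may replace $X$ by a smooth projective birational model over it and pull back the $E_i$. This changes neither the $V_{i, j}$ nor the hypotheses.

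Put $\Lambda_r := V_{c_{r - 1}, c_r}$. We construct $f_r \in \Lambda_r$ inductively so that
\begin{equation*}
f_1, \dots, f_r \text{ are algebraically independent and } \C(f_1, \dots, f_r) \text{ is algebraically closed in } \C(X).
\end{equation*}
For $r = n$ this is the theorem. Let $f_1, \dots, f_{r - 1}$ be given, and let $F := \C(f_1, \dots, f_{r - 1})$. As $\rho(c_{r - 1}, c_r) \geq r$, the transcendence degree of $F(\Lambda_r)$ over $F$ is at least one.

Suppose first that it is at least two. Choose $u, u' \in \Lambda_r$, defined over $\K_0$ and algebraically independent over $F$. By the lemma of Zariski and Matsusaka \cite[Section 10.5]{FJ}, the field $F(u + \lambda u')$ is algebraically closed in $\C(X)$ for all but finitely many $\lambda \in F$. We take $f_r := u + \lambda u'$ with a suitable $\lambda \in \Q$.

From now on the transcendence degree is one. We may assume that $f_1, \dots, f_{r - 1}$ define morphisms to $\PP^1$ and that $\Lambda_r$ defines a morphism to a projective space $\PP$. Let $\pi : X \rightarrow Y$ be the Stein factorization of the resulting map to $(\PP^1)^{r - 1} \times \PP$. Then $\dim Y = r$, and $\C(Y)$ is algebraically closed in $\C(X)$. Let $g : Y \rightarrow (\PP^1)^{r - 1}$ be the projection, and let $\sh{N}$ be the pullback of $\sh{O}_\PP(1)$ to $Y$. It is globally generated, and it is big because $\rho(c_{r - 1}, c_r) \geq r$. Since $Y$ is normal and $F$ is algebraically closed in $\C(Y)$, the general fibre of $g$ is a smooth connected curve. Let $\delta \geq 1$ be the degree of $\sh{N}$ on it.

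Choose $f_r \in \Lambda_r$, defined over $\K_0$ and transcendental over $F$. It is a quotient of two sections of $\sh{N}$, because $1 \in \Lambda_r$. If $\delta = 1$, then $\C(Y) = F(f_r)$ and the induction step is complete. So it remains to exclude that $\delta \geq 2$. We assume this and construct a cube of linear systems which contradicts Proposition \ref{cubeproposition}.

{\em The members.} Write $c := c_r$ and $\sh{M} := \sh{N} \otimes g^* \sh{O}(1, \dots, 1)$. For $i < r$ the polar divisor of $f_i$ is at most $E_{c_i} - E_{c_{i - 1}}$. The polar divisor of a general element of $\Lambda_r$ is at most $E_{c_r} - E_{c_{r - 1}}$. The sum of these $r$ polar divisors represents $\pi^* \sh{M}$. Hence
\begin{equation*}
\sh{O}(E_c) \cong \sh{O}(G) \otimes \pi^* \sh{M} \quad \text{ for a divisor } G \text{ with } 0 \leq G \leq E_c.
\end{equation*}
For $b \geq c$ and $0 \neq s \in V_{c, b}$, the divisor
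\begin{equation*}
D(b, s) := G + E_b - E_c + \dv s
\end{equation*}
is effective, and $\sh{O}\big(-D(b, s)\big) \otimes \pi^* \sh{M}^{-1} \cong \sh{O}(-E_b)$. This sheaf is acyclic, since $b \geq c > 1$. With $Y^\circ$ as in Proposition \ref{fibreproposition}, we conclude:
\begin{equation}\label{allnegligible}
\pi^{-1}(y) \setminus D(b, s) \ \text{ is negligible for all } y \in Y^\circ, \ b \geq c, \ 0 \neq s \in V_{c, b}.
\end{equation}

{\em The point and the coordinates.} Let $x \in X$ be a general point. Then $x \notin E_m$ and $\pi(x) \in Y^\circ$. The fibre $\Phi$ of $\pi$ through $x$ is smooth and connected of dimension $k := n - r$. For all $i \leq l$, the differentials of $V_{i, l}$ span a subspace of dimension $\rho(i, l)$ in $T^*_x X$. So they span a subspace $W_{i, l} \subset T^*_x \Phi$ of dimension at least $\rho(i, l) - r$.

We choose local coordinates $z_1, \dots, z_k$ on $\Phi$ at $x$ in general position with respect to these finitely many subspaces, and weights $1 < w_1 < \dots < w_k < 2$ which are linearly independent over $\Q$. Suppose that $\rho(i, l) \geq r + j$ with $j \in [k]$. Then $W_{i, l}$ contains a covector $dz_j + \sum_{h > j} a_h\, dz_h$. As $V_{i, l}$ contains the constants, this covector is the differential of a function in $V_{i, l}$ which vanishes at $x$. All monomials of degree at least two have weight greater than $w_j$. Therefore:
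\begin{equation}\label{initial}
\text{if } \rho(i, l) \geq r + j, \text{ then some } t \in V_{i, l} \text{ restricts to a function on } \Phi \text{ with initial term } z_j.
\end{equation}

{\em The cube.} For $J \subset [k]$ we define an index $b(J)$ by
\begin{equation*}
b(\emptyset) := c, \qquad b(J) := \max_{j \in J} \gamma_{r + j}\big(b(J \setminus \{j\})\big).
\end{equation*}
By induction, $b(J)$ is obtained from $c = \gamma_r \circ \dots \circ \gamma_1(1)$ by applying the maps $\gamma_{r + j}$, $j \in J$, in some order. So it is finite by (\ref{greedy}). This is where permutations other than the identity are used. By construction,
\begin{equation*}
\rho\big(b(J), b(J \cup \{j\})\big) \geq r + j \quad \text{ for } j \notin J.
\end{equation*}
We put
\begin{equation*}
D_J := (G + E_{b(J)} - E_c) \vert_\Phi, \qquad V_J := \{s \vert_\Phi \mid s \in V_{c, b(J)}\}.
\end{equation*}
These restrictions are defined, and the $D_J$ avoid $x$, because $x \notin E_m$. We have $V_\emptyset = \C$. By (\ref{initial}) there are functions in $V_{b(J), b(J \cup \{j\})}$ whose restrictions $t_{J, j}$ have initial term $z_j$. They are sections of $\sh{O}(D_{J \cup \{j\}} - D_J)$ and multiply $V_J$ into $V_{J \cup \{j\}}$. So we have a cube of linear systems at $x$.

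Every member of this cube is the restriction to $\Phi$ of a divisor $D\big(b(J), s\big)$. By (\ref{allnegligible}), its complement is negligible. This contradicts Proposition \ref{cubeproposition}. Hence $\delta = 1$, and Theorem \ref{criterion} is proved. \qed

\end{document}
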